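# A short proof of the diagonal shift theorem for Huang's algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addabbo proved that, for every grading-restricted vertex algebra $V$, the elements generated by Huang's relations $O^\infty(V)$ and $J^\infty(V)$ have the diagonal shift property. She deduced that these relations need not generate Huang's ideal $Q^\infty(V)$. We give a one-page proof of her theorem from the module axioms. The relations annihilate the filtration spaces $\Omega_l(W)$ themselves, not only their successive quotients, so the shift property reduces to the inclusion $\Omega_{l-1}(W)\subseteq\Omega_l(W)$. We also verify her Heisenberg counterexamples without classifying modules, and we find counterexamples for every nonzero vertex operator algebra with finite-dimensional Zhu algebra.

## 1. Introduction

Huang [H1] attached to a grading-restricted vertex algebra $V$ an associative algebra $A^\infty(V)=U^\infty(V)/Q^\infty(V)$. Here $U^\infty(V)$ is a nonassociative algebra of matrices over $V$. The ideal $Q^\infty(V)$ is the common annihilator of the spaces
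$$\mathrm{Gr}(W)=\bigoplus_{l\ge 0}\Omega_l(W)/\Omega_{l-1}(W),$$
where $W$ runs over the lower-bounded generalized $V$-modules. Huang conjectured that $Q^\infty(V)$ is generated by an explicit subspace $O^\infty(V)$ together with a space $J^\infty(V)$ of elements coming from the Jacobi identity (see [H1, H2, A]).

**The known result.** Addabbo [A] proved that if a one-entry matrix $[v]_{kl}$ with $k,l\ge1$ is generated by these relations, then $[v]_{k-1,l-1}\in Q^\infty(V)$. For the rank one Heisenberg algebra she found infinitely many linearly independent elements of $Q^\infty(V)$ without this property, which disproves the conjecture.

Hers is the only proof I know. It takes as input Huang's theorems that $U^\infty(V)$ acts on $\mathrm{Gr}(W)$ and that $O^\infty(V)\subseteq Q^\infty(V)$. It then makes five computations:

1. The Jacobi elements lie in $Q^\infty(V)$.
2. The residue relations in $O^\infty(V)$ survive lowering the indices.
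3. The product is compatible with the shift modulo residue relations.
4. A product with middle index $0$ shifts to a sum of residue relations.
5. A shifted Jacobi element is congruent to another Jacobi element.

**What is new.** We replace the annihilator of the quotients $\Omega_l/\Omega_{l-1}$ by the annihilator $K$ of the spaces $\Omega_l$. It is stable under the shift by definition, and showing that the relations lie in $K$ takes no more work than showing that they lie in $Q^\infty(V)$. We never shift a generator or a product, so steps 2–5 are not needed. Huang's theorems are not assumed either. The only calculation is Lemma 2, which uses one instance of the Jacobi identity and the expansion of $(1-1)^i$.

The complete proof is Section 3. Sections 4 and 5 are complements. Section 4 gives the counterexamples, including new ones for all nonzero rational or $C_2$-cofinite vertex operator algebras. Section 5 shows that adding further universal relations cannot repair the conjecture.

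**Credit for the ingredients.** The identities in Lemma 2 are known in substance. They appear for vertex operator algebras in Dong–Jiang [DJ, §4], following [DLM1], and on $\mathrm{Gr}(W)$ in Huang [H1, §2], with the same binomial cancellation. The specialization of the Jacobi identity that we use also appears in [X, §5]. For vertex operator algebras, the annihilators of the spaces $\Omega_l$ are known to describe the Dong–Jiang bimodules; see Han [Ha] and Xu [X, Theorem 3.2]. Our contribution is to apply these annihilators to the shift theorem.

## 2. Definitions and statement

Let $V$ be a grading-restricted vertex algebra and let $\mathbb N=\{0,1,2,\dots\}$. "Module" means lower-bounded generalized $V$-module.

**Modes.** On a module $W$ write $Y_W(v,x)=\sum_n v_nx^{-n-1}$. For homogeneous $v$ put
$$v(m)=v_{\operatorname{wt}v+m-1},$$
and extend linearly in $v$. Thus $v(m)$ lowers weights by $m$. In this notation the Jacobi identity says that, for homogeneous $u$ and $p,r,s\in\mathbb Z$,
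$$
\begin{aligned}
&\sum_{j\ge0}\binom{\operatorname{wt}u+r-1}{j}(u_{p+j}v)(p+r+s)\\
&\qquad=\sum_{j\ge0}(-1)^j\binom pj\Big(u(r+p-j)\,v(s+j)-(-1)^p\,v(s+p-j)\,u(r+j)\Big).
\end{aligned}\tag{1}
$$
The derivative axiom $(L(-1)v)_n=-nv_{n-1}$ says that
$$\big((L(-1)+L(0)+m)v\big)(m)=0.\tag{2}$$
For $n\in\mathbb Z$ let
$$\Omega_n(W)=\{w\in W: v(m)w=0\text{ for all }v\in V\text{ and all }m>n\}.$$
These spaces increase with $n$. They vanish for $n<0$, since $\mathbf 1(0)$ is the identity.

**Huang's algebra.** For $l\in\mathbb N$, $k,n\in\mathbb Z$ and homogeneous $u$, put
$$
u\circ^n_{kl}v=\operatorname{Res}_x x^{\,n-k-l-1}(1+x)^{\operatorname{wt}u+l}\,Y(u,x)v,
\qquad
u*^n_{kl}v=\sum_{m=0}^{n}\binom{n-k-l-1}{m}\,u\circ^{\,n-m}_{kl}v,
$$
and extend linearly in $u$. For $n<0$ the sum is empty, so $u*^n_{kl}v=0$.

The algebra $U^\infty(V)$ consists of the column-finite matrices $A=(A_{kl})_{k,l\in\mathbb N}$ over $V$, with product
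$$(A\diamond B)_{kl}=\sum_{n\ge0}A_{kn}*^n_{kl}B_{nl}.$$
Write $[v]_{kl}$ for the matrix with $v$ in position $(k,l)$ and zeros elsewhere. It acts on $\mathrm{Gr}(W)$ by sending the summand of degree $l$ to that of degree $k$ through $v(l-k)$, and by killing the other summands. Hence
$$Q^\infty(V)=\{A: A_{kl}(l-k)\,\Omega_l(W)\subseteq\Omega_{k-1}(W)\text{ for all }k,l\in\mathbb N\text{ and all }W\}.\tag{3}$$
This is the definition in [H1] and [A], and all our statements refer to it. Like [A], we do not use the description by canonical gradings in [H2, §3].

**The relations.** These are the matrices $[z]_{kl}$, with $k,l\in\mathbb N$, where $z$ has one of the following forms:

- **(O1)** $z=u\circ^n_{kl}v$ with $n<0$.
- **(O2)** $z=(L(-1)+L(0)+l-k)v$.
- **(J)** For homogeneous $u$ and $n,p\in\mathbb Z$,
$$z=\sum_{j\ge0}(-1)^j\binom pj\Big(u*^{\,n+p-j}_{kl}v-(-1)^p\,v*^{\,k+l-n-j}_{kl}u\Big)-\sum_{j\ge0}\binom{\operatorname{wt}u+n-k-1}{j}u_{p+j}v.$$

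The space $O^\infty(V)$ consists of the sums in $U^\infty(V)$ of relations (O1) and (O2) with finitely many terms in each position. The relations (J) span $J^\infty(V)$. They are exactly the Jacobi elements of [A, §3], with $u$ and $v$ interchanged and $l+p$ renamed $l$.

Let $I(V)$ be the smallest two-sided ideal of $U^\infty(V)$ that contains all the relations and is closed under sums in $U^\infty(V)$ with finitely many nonzero terms in each position. It contains the subspace, the subalgebra and the ideal generated by $O^\infty(V)$ and $J^\infty(V)$. The following statement therefore covers each meaning of "generated".

An element $[v]_{kl}\in Q^\infty(V)$ with $k,l\geq1$ has the *diagonal shift property* if $[v]_{k-1,l-1}\in Q^\infty(V)$. For arbitrary matrices, define the shift by $(\sigma A)_{kl}=A_{k+1,l+1}$.

**Theorem 1** (Addabbo's diagonal shift theorem). *For every grading-restricted vertex algebra $V$ and every $i\ge0$, we have $\sigma^i I(V)\subseteq Q^\infty(V)$. In particular, every $[v]_{kl}\in I(V)$ with $k,l\ge1$ lies in $Q^\infty(V)$ and has the diagonal shift property.*

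## 3. The proof

**Lemma 2.** *Let $u,v\in V$, $l\in\mathbb N$, $k,n\in\mathbb Z$ and $w\in\Omega_l(W)$. Then:*

- **(a)** $(u\circ^n_{kl}v)(l-k)\,w=0$ *if* $n<0$;
- **(b)** $(u*^n_{kl}v)(l-k)\,w=u(n-k)\,v(l-n)\,w$;
- **(c)** $v(l-n)\,w\in\Omega_n(W)$.

*Proof.* We may assume that $u$ is homogeneous. For $i\in\mathbb Z$ put $T_i=u(i-k)v(l-i)w$. Since $w\in\Omega_l(W)$, we have $T_i=0$ for $i<0$.

Apply (1) to $w$ with $r=l+1$, $s=l-n$ and $p=n-k-l-1$. Every $u(r+j)$ kills $w$, so
$$(u\circ^n_{kl}v)(l-k)\,w=\sum_{j\ge0}(-1)^j\binom{n-k-l-1}{j}T_{n-j}.\tag{4}$$
This proves (a).

Both sides of (b) vanish if $n<0$. If $n\geq 0$, use (4) and $\binom pm\binom{p-m}{j}=\binom p{m+j}\binom{m+j}{j}$ to get
$$
(u*^n_{kl}v)(l-k)\,w=\sum_{\substack{m,j\ge0\\ m+j\le n}}(-1)^j\binom pm\binom{p-m}{j}T_{n-m-j}
=\sum_{i=0}^n\binom pi(1-1)^i\,T_{n-i}=T_n .
$$

Finally, if $k<0$ then $l-k>l$, so the left side of (b) is zero. Thus $u(m)v(l-n)w=0$ for all $u$ and all $m=n-k>n$. This is (c). ∎

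*Proof of Theorem 1.* Put
$$K=\{A\in U^\infty(V): A_{kl}(l-k)\,\Omega_l(W)=0\text{ for all }k,l\in\mathbb N\text{ and all }W\}.$$
By (3), $K\subseteq Q^\infty(V)$. Also $\sigma K\subseteq K$: if $A\in K$, then $A_{k+1,l+1}(l-k)$ kills $\Omega_{l+1}(W)$, hence kills its subspace $\Omega_l(W)$. So it suffices to show that $I(V)\subseteq K$.

Since $K$ is defined by linear conditions on individual entries, it is closed under the infinite sums allowed above. Two things remain to be checked. Let $w\in\Omega_l(W)$.

*$K$ is a two-sided ideal.* By Lemma 2(b),
$$(A\diamond B)_{kl}(l-k)\,w=\sum_n A_{kn}(n-k)\,B_{nl}(l-n)\,w .$$
If $B\in K$, every term is zero. If $A\in K$, every term is zero because $B_{nl}(l-n)w\in\Omega_n(W)$ by Lemma 2(c).

*$K$ contains the relations.* We need $z(l-k)w=0$. For (O1) this is Lemma 2(a), and for (O2) it is (2). For (J), put $r=n-k$ and $s=l-n-p$, so that $p+r+s=l-k$. Lemma 2(b) gives
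$$
\begin{aligned}
(u*^{\,n+p-j}_{kl}v)(l-k)\,w&=u(r+p-j)\,v(s+j)\,w,\\
(v*^{\,k+l-n-j}_{kl}u)(l-k)\,w&=v(s+p-j)\,u(r+j)\,w .
\end{aligned}
$$
So $z(l-k)w$ is the right side of (1) minus the left side, applied to $w$. It is therefore zero. ∎

## 4. Counterexamples to Huang's conjecture

By Theorem 1, a single element of $Q^\infty(V)$ without the diagonal shift property shows that $I(V)\ne Q^\infty(V)$.

The trivial vertex algebra $V=\mathbb C\mathbf 1$ already has such an element. Here $\Omega_0(W)=W$ for every module, so $[\mathbf 1]_{11}\in Q^\infty(V)$, while $[\mathbf 1]_{00}\notin Q^\infty(V)$. Nontrivial examples come from the following lemma.

**Lemma 3.** *Let $D$ be an operator on a module $W$ with $[D,v(m)]=-m\,v(m)$ for all $v$ and $m$. Let $f$ be a polynomial with $f(D)\,\Omega_0(W)=0$. Then $f(D-n)\,\Omega_n(W)\subseteq\Omega_{n-1}(W)$ for all $n\in\mathbb N$.*

*Proof.* For $w\in\Omega_n(W)$ we have $v(m)f(D-n)w=f(D+m-n)\,v(m)w$. If $m>n$, this vanishes because $v(m)w=0$. If $m=n$, it vanishes because $v(n)w\in\Omega_0(W)$ by Lemma 2(c). ∎

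If $V$ has a conformal vector $\omega$, then $D=\omega(0)$ satisfies the commutator hypothesis. This follows from (2) and from (1) with $u=\omega$ and $p=r=0$.

Let $M(1)$ be the rank one Heisenberg vertex operator algebra. It is generated by a vector $\alpha$ of weight one with $[\alpha(i),\alpha(j)]=i\,\delta_{i+j,0}$, and $\omega=\frac12\alpha(-1)^2\mathbf 1$.

**Corollary 4** (Addabbo). *For $n\ge1$ let $e_n=\alpha*^n_{nn}\alpha-\alpha(-1)^2\mathbf 1+2n\mathbf 1$. The matrices $[e_n]_{nn}$ are linearly independent elements of $Q^\infty(M(1))$ without the diagonal shift property. Hence Huang's conjecture fails for $M(1)$.*

*Proof.* On any module $W$ put
$$D=\omega(0)-\tfrac12\alpha(0)^2=\sum_{j\ge1}\alpha(-j)\alpha(j).$$
The operator $\alpha(0)$ commutes with all modes, since $[\alpha(0),v(m)]=(\alpha_0v)(m)$ and $\alpha_0$ vanishes on $M(1)$. So $[D,v(m)]=-m\,v(m)$. Clearly $D\,\Omega_0(W)=0$.

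By Lemma 2(b), $e_n(0)$ acts on $\Omega_n(W)$ as $2(n-D)$. Lemma 3 with $f(t)=t$ now gives $[e_n]_{nn}\in Q^\infty(M(1))$.

Next take $W=M(1)$ and $w=\alpha(-1)^{n-1}\mathbf 1\in\Omega_{n-1}(W)$. Since $\alpha(1)^{n-1}w=(n-1)!\,\mathbf 1\neq0$, Lemma 2(c) shows that $w\notin\Omega_{n-2}(W)$. But $Dw=(n-1)w$, so $e_n(0)w=2w$. Therefore $[e_n]_{n-1,n-1}\notin Q^\infty(M(1))$.

The matrices $[e_n]_{nn}$ are thus nonzero. They occupy different positions, so they are linearly independent. ∎

**Corollary 5.** *Let $V\neq0$ be a vertex operator algebra whose Zhu algebra is finite-dimensional. Then some element of $Q^\infty(V)$ fails the diagonal shift property, so Huang's conjecture fails for $V$.*

The Zhu algebra is finite-dimensional whenever $V$ is rational [Z, DLM2] or $C_2$-cofinite [DLM3].

*Proof.* Define linear maps $\phi_n:\mathbb C[t]\to V$ by $\phi_n(1)=\mathbf 1$ and $\phi_n(t^{j+1})=\omega*^n_{nn}\phi_n(t^j)$. By Lemma 2(b), the zero mode of $\phi_n(g)$ acts on every $\Omega_n(W)$ as $g(\omega(0))$.

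The Zhu algebra is $V/O(V)$, where $O(V)$ is spanned by the vectors $u\circ^{-1}_{00}v$. Since it is finite-dimensional, $\phi_0(f)\in O(V)$ for some polynomial $f\ne0$. By Lemma 2(a), $f(\omega(0))$ kills every $\Omega_0(W)$.

Let $h$ be the lowest weight of $V$. Choose $n\ge1$ with $f(h-n)\ne0$, and put $z=\phi_n(f(t-n))$. By Lemma 3, $[z]_{nn}\in Q^\infty(V)$. On the other hand, $z(0)$ acts on $V_{(h)}\subseteq\Omega_0(V)$ as the nonzero scalar $f(h-n)$, so $[z]_{00}\notin Q^\infty(V)$. Let $j$ be the least index with $[z]_{jj}\in Q^\infty(V)$. Then $j\ge1$, and $[z]_{jj}$ fails the diagonal shift property. ∎

## 5. Every universal relation has the shift property

The relations (O1), (O2) and (J) are given by the same formulas in every vertex algebra. Consequently a grading-preserving embedding $V\to V'$ carries $I(V)$ into $I(V')$. For elements of $Q^\infty$, this feature alone forces the shift property.

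**Proposition 6.** *Suppose that a subset $S(V)\subseteq Q^\infty(V)$ is given for every grading-restricted vertex algebra $V$, and that grading-preserving embeddings $V\to V'$ carry $S(V)$ into $S(V')$. Then every $[v]_{kl}\in S(V)$ with $k,l\ge1$ has the diagonal shift property.*

*Proof.* Let $W$ be a $V$-module. Then $W'=W\otimes M(1)$ is a module for $V'=V\otimes M(1)$, with $(u\otimes b)(m)=\sum_{i+j=m}u(i)\otimes b(j)$. We claim that
$$w\in\Omega_n(W)\iff w\otimes\alpha\in\Omega_{n+1}(W').\tag{5}$$
For the forward implication, $i+j>n+1$ forces $i>n$ or $j>1$, and in either case $u(i)w\otimes b(j)\alpha=0$. For the converse, the component of $(u\otimes\alpha)(m+1)(w\otimes\alpha)$ in $W\otimes M(1)_{(0)}$ is $u(m)w\otimes\mathbf 1$, so $u(m)w=0$ for $m>n$.

Now let $w\in\Omega_{l-1}(W)$, so that $w\otimes\alpha\in\Omega_l(W')$. By hypothesis $[v\otimes\mathbf 1]_{kl}\in Q^\infty(V')$. Hence $v(l-k)w\otimes\alpha\in\Omega_{k-1}(W')$, and (5) gives $v(l-k)w\in\Omega_{k-2}(W)$. By (3), $[v]_{k-1,l-1}\in Q^\infty(V)$. ∎

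If the inclusion $I(V)\subseteq Q^\infty(V)$ is taken as known, the case $S=I$ is a second proof of the diagonal shift property, with no residue calculation. The proposition also applies to the ideal generated by any other family of elements of $Q^\infty$ preserved by embeddings. No such family can generate $Q^\infty(V)$ for any of the algebras in Section 4.

## References

[A] D. Addabbo, *The Huang algebra ideal and the diagonal shift property*, arXiv:2604.12937 (2026).

[DJ] C. Dong and C. Jiang, *Bimodules associated to vertex operator algebras*, arXiv:math/0601626.

[DLM1] C. Dong, H. Li and G. Mason, *Vertex operator algebras and associative algebras*, J. Algebra 206 (1998), 67–96.

[DLM2] C. Dong, H. Li and G. Mason, *Twisted representations of vertex operator algebras*, Math. Ann. 310 (1998), 571–600.

[DLM3] C. Dong, H. Li and G. Mason, *Modular-invariance of trace functions in orbifold theory and generalized Moonshine*, Comm. Math. Phys. 214 (2000), 1–56.

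[Ha] J. Han, *Bimodules and universal enveloping algebras associated to VOAs*, Israel J. Math. (2022).

[H1] Y.-Z. Huang, *Associative algebras and the representation theory of grading-restricted vertex algebras*, Commun. Contemp. Math. 26 (2024), 2350036; arXiv:2009.00262.

[H2] Y.-Z. Huang, *Associative algebras and intertwining operators*, Comm. Math. Phys. 396 (2022), 1–44; arXiv:2111.06943.

[X] S. Xu, *Twisted bimodules and associative algebras associated to VOAs*, arXiv:2512.05605 (2025).

[Z] Y. Zhu, *Modular invariance of characters of vertex operator algebras*, J. Amer. Math. Soc. 9 (1996), 237–302.
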